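\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{condC}{Condition C}
\newtheorem*{condU}{Condition U}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}

\title{Sharp Recovery Thresholds in Sparse Graphon Models\\ and Popularity-Adjusted Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold for exact community recovery is known for stochastic block models, in which there are finitely many types of nodes. This paper determines it for sparse graphon models, in which each node carries an unobserved and possibly continuous parameter. For every bounded graphon whose rows form a compact set, we find the exact exponent of the optimal misclassification proportion and the sharp threshold for exact recovery. We also find the exponent and the threshold for recovering the node parameters up to a given distortion, for all but countably many distortion levels. These limits are attained in polynomial time. As an application, we obtain the sharp threshold for the popularity-adjusted block model with unknown popularities. One algorithm, given only the number of communities, attains it in every identifiable model of this kind whose popularities are bounded away from zero and infinity.
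\end{abstract}

\section{Introduction}

Much of the theory of community detection concerns the Stochastic Block Model (SBM), where the probability of an edge is determined by the community labels of its endpoints. The limits of this model are known precisely. When the average degree is logarithmic in the number of nodes, exact recovery of the labels undergoes a phase transition. It was located for two symmetric communities in \cite{ABH,MNS}, and for general SBMs by Abbe and Sandon \cite{AS1}, who expressed it through the Chernoff--Hellinger divergence. The threshold can be reached in polynomial time without knowledge of the parameters \cite{AS2}. Below it, the optimal proportion of errors decays exponentially in the average degree, with a known exponent \cite{ZZ,GMZZ17,YP}.

Nodes of the same community are rarely interchangeable in practice, and so most models in use give each node a hidden parameter of its own. In the Degree-Corrected Block Model (DCBM) \cite{KN} it is an activity level. In the Popularity-Adjusted Block Model (PABM) \cite{SC} it is a vector that records the popularity of the node in each community. In geometric and latent space block models \cite{ABD,GMY} it is a position. With randomly drawn parameters, all of these are sparse graphon models: node $i$ has a hidden type $X_i$ and a label $\zeta(X_i)$, and is joined to node $j$ with probability $\rho W(X_i,X_j)$. Among the open problems of his survey, Abbe \cite{Abbe} asks how the limits for SBMs extend to richer models, and what the limits are for recovering the node parameters of a graphon up to a given distortion. We address the following questions.
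\begin{itemize}
\item What are the sharp limits for recovering labels, and node parameters, in a graphon model?
\item Can an efficient algorithm reach them when the graphon is unknown?
\end{itemize}

\paragraph{Main contributions}
Let $S_a$ be the set of rows $W(x,\cdot)$ that occur in community $a$, and assume that these sets are compact in $L^2$. We show that whenever the labels are identifiable, $n\rho\to\infty$ and $\rho\to0$, the optimal expected misclassification proportion is $\exp(-(I+o(1))n\rho)$, where
\begin{equation}\label{eq:intro}
I=\min_{a\ne b}\ \min_{f\in S_a,\,g\in S_b}\ \sup_{0<t<1}\int\big(tf+(1-t)g-f^tg^{1-t}\big).
\end{equation}
For $\rho=c\log n/n$, exact recovery is possible if $cI>1$ and impossible if $cI<1$. No smoothness, rank, eigengap or assortativity condition is needed, and $W$ may vanish on a set of positive measure. For recovery up to distortion $r$, we prove a parallel result. There, pairs of rows do not suffice. The exponent is the least multi-way divergence of a finite set of rows that does not fit in a ball of radius $r$.

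The upper bounds are attained by a polynomial time algorithm. It cuts the network into a slowly growing number of nearly homogeneous cells, merges the cells into communities, and then reassigns each node by a likelihood test among the cells. Only the merging step uses any information about the model. For PABMs, and for all models in which each $S_a$ is connected, that step needs only the number of communities.

\paragraph{Connection to previous work}
Our starting point is the work of Gao, Ma, Zhang and Zhou \cite{GMZZ} on assortative DCBMs. They reduce the risk to a testing problem for one node, and attain it by a global-to-local scheme. The scheme clusters the rows of a low-rank approximation of the trimmed adjacency matrix, which avoids any eigengap, and then decides each node from its neighbor counts, with that node left out of the first stage. We borrow this scheme and its label alignment step; see also \cite{GMZZ17}, and \cite{CRV} for trimming. Counts of neighbors per community need not carry any information in our setting, as Section~\ref{sec:ex} shows. We therefore count neighbors per cell. The new difficulty is that one spurious or mislabeled cell, however small, can ruin the exponent. We need \emph{every} cell to be correct, although there is no known rate at which $W$ can be estimated.

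The test among cells is the degree profiling rule of \cite{AS1}. The recent results of \cite{LWY,Zhou} on optimal exponents concern SBMs, and a threshold for a degree-corrected Poisson model is studied in \cite{Arts}. Error bounds for particular latent space and geometric models appear in \cite{GMY,ABD,ASV}. The sharp threshold of \cite{GNW} for geometric SBMs concerns observed positions and a shrinking connection radius, which is a different problem. Work on graphon estimation, such as \cite{GLZ}, gives rates for the mean squared error and does not give exponents or thresholds.

For the PABM, consistency and estimation bounds were proved in \cite{SC,NRP}, and sufficient conditions for exact recovery in \cite{KTT,YLLX}. The closest work is that of Dreveton, Liu, Grossglauser and Thiran \cite{DLGT}. They study the optimal error rate through a one-node test in which the popularities are treated as known. To our knowledge, neither the exponent nor the threshold was known for unknown popularities, and no algorithm was known to attain them. The two problems differ: revealing the parameters of a node can raise the exponent by an arbitrarily large factor (Section~\ref{sec:ex}).

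Two further ingredients have precedents. Our nearest neighbor pruning resembles robust single linkage \cite{CD}. Our multi-way divergence is a Poisson form of the multivariate Chernoff divergence that governs hypothesis exclusion \cite{MNW}.

\paragraph{Organization}
Section~\ref{sec:limits} states the fundamental limits. Section~\ref{sec:algo} gives the algorithm and its guarantees, and Section~\ref{sec:ex} evaluates the exponents in examples. The main proofs are in Section~\ref{sec:proofs}, and auxiliary results are proved in the appendices.

\paragraph{Notation}
We write $[m]=\{1,\dots,m\}$. For a function on a probability space, $\norm{\cdot}$ is its $L^2$ norm. A vector $v\in\mathbb R^m$ is regarded as a function on $[m]$ with the uniform measure, so that $\norm v^2=m^{-1}\sum_jv_j^2$. For a matrix $B$, we write $B_j$ for its $j$th row. Its singular values $\sigma_l(B)$, operator norm $\opnorm B$ and Frobenius norm $\fnorm B$ have their usual unnormalized meanings.

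\section{Fundamental Limits}\label{sec:limits}

\subsection{Model and Loss Functions}

Fix a standard probability space $(\Omega,\mu)$ and a symmetric measurable function $W:\Omega^2\to[0,M]$ with $\bar w=\iint W>0$. Fix also $k\ge2$ and a measurable labeling $\zeta:\Omega\to[k]$ whose classes all have positive measure. Let $X_1,\dots,X_n$ be i.i.d.\ from $\mu$, and put $z(i)=\zeta(X_i)$ and $P_{ij}=W(X_i,X_j)$. We observe only the symmetric matrix $A$, which has zero diagonal and, given the $X_i$, independent entries
\[
A_{ij}\sim\Bern(\rho P_{ij}),\qquad i<j .
\]
Throughout, $n\to\infty$, $\rho\to0$ and $d:=n\rho\to\infty$, at arbitrary rates.

Let $w_x=W(x,\cdot)\in L^2(\mu)$. Let $S_a$ be the support of the law of $w_{X_1}$ given $z(1)=a$, and let $S=\bigcup_aS_a$. The following condition is in force throughout.

\begin{condC}
The set $S$ is compact in $L^2(\mu)$.
\end{condC}

It holds for every bounded kernel of finite rank, and hence for SBMs, DCBMs and PABMs with bounded parameters. It also holds for continuous kernels on compact metric spaces, and for bounded translation invariant kernels on tori.

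For labels we use the misclassification proportion
\[
\ell(\hat z,z)=\min_{\pi}\frac1n\big|\{i:\hat z(i)\ne\pi(z(i))\}\big|,
\]
where $\pi$ ranges over the permutations of $[k]$. The type of a node affects the graph only through its row, so the intrinsic distance between types is $\norm{w_x-w_y}$; see, for instance, \cite{Iss}. Accordingly, for a distortion level $r>0$ we use
\[
\ell_r(\hat P,P)=\frac1n\big|\{i:\norm{\hat P_i-P_i}>r\}\big| .
\]
Recovery of labels also requires that they be identifiable.

\begin{condU}
Let $\zeta':\Omega\to[k]$ be measurable. If the law of the infinite array $\big((W(X_i,X_j))_{i<j},(\zeta'(X_i))_i\big)$ is the same as with $\zeta$ in place of $\zeta'$, then $\zeta'=\pi\circ\zeta$ almost everywhere for some permutation $\pi$.
\end{condU}

\subsection{Optimal Risks}

For bounded nonnegative functions $f_1,\dots,f_m$ on a probability space, define
\[
\CH(f_1,\dots,f_m)=\sup_tD_t,\qquad D_t=\int\Big(\sum_{l}t_lf_l-\prod_lf_l^{t_l}\Big),
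\]
where $t$ ranges over the positive weights that sum to one. For $m=2$ this is the Chernoff--Hellinger divergence. Let $\rad(F)$ be the radius of the smallest ball containing a set $F$. The two exponents are
\begin{align*}
I&=\min\{\CH(f,g):f\in S_a,\ g\in S_b,\ a\neq b\},\\
I_r&=\inf\{\CH(F):F\subset S\text{ finite},\ \rad(F)>r\},
\end{align*}
with $\inf\varnothing=\infty$. The minimum is attained by Lemma~\ref{lem:CH} in Appendix~\ref{app:CH}. Thus $I>0$ exactly when the sets $S_a$ are disjoint. The function $r\mapsto I_r$ is nondecreasing and right continuous. Its left limit $I_{r-}$ equals $I_r$ for all but countably many $r$.

\begin{theorem}[Upper Bounds]\label{thm:upper}
\leavevmode
\begin{enumerate}[(i)]
\item Under Condition U, for every $J<I$ there is a polynomial time estimator with $\E\ell(\hat z,z)\le e^{-Jd}$ for all large $n$.
\item For every $r>0$ and $J<I_{r-}$ there is a polynomial time estimator with $\E\ell_r(\hat P,P)\le e^{-Jd}$ for all large $n$.
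\end{enumerate}
\end{theorem}

The lower bounds apply to all estimators, including those that know $(\mu,W,\zeta,\rho)$.

\begin{theorem}[Lower Bounds]\label{thm:lower}
\leavevmode
\begin{enumerate}[(i)]
\item For every $J>I$, $\inf_{\hat z}\E\ell(\hat z,z)\ge e^{-Jd}$ for all large $n$. If $d=c\log n$ with $cI<1$, then $\sup_{\hat z}\Prob(\ell(\hat z,z)=0)\to0$.
\item The same statements hold with $\ell_r$ and $I_r$ in place of $\ell$ and $I$.
\item If Condition U fails, then $\inf_{\hat z}\E\ell(\hat z,z)$ is bounded away from zero for large $n$.
\end{enumerate}
\end{theorem}

Since $\Prob(\ell>0)\le n\E\ell$, the two theorems give the following.

\begin{corollary}\label{cor:main}
Under Condition U,
\[
\inf_{\hat z}\E\ell(\hat z,z)=\exp\big(-(I+o(1))d\big).
\]
When $d=c\log n$, exact recovery is possible in polynomial time if $cI>1$, and is impossible if $cI<1$. Likewise, if $I_{r-}=I_r<\infty$, the optimal risk under $\ell_r$ is $\exp(-(I_r+o(1))d)$, and $cI_r=1$ is the threshold for recovering all rows within distance $r$. The statements about $\ell_r$ do not require Condition U.
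\end{corollary}

\begin{remark}
For an SBM each $S_a$ is a single point, and we recover the threshold of \cite{AS1}. The results hold for each fixed model, and we make no claim of uniformity over models. We do not decide the critical case $cI=1$.
\end{remark}

\section{An Adaptive Polynomial Time Procedure}\label{sec:algo}

\subsection{A Two-Stage Algorithm}

\paragraph{Initialization: cutting and merging}
The first algorithm fits a block model with a slowly growing number of cells. Steps 3 and 4 make every cell much larger than the set of badly estimated nodes, so that those nodes cannot form a cell of their own.

\medskip\noindent\textbf{Algorithm 1 (Cells).} The input is an adjacency matrix $A$ on $n$ nodes.
\begin{enumerate}
\item Let $\hat d$ be the average degree and $h=\max\{2,\lceil\log\hat d\rceil\}$. Obtain $A'$ from $A$ by zeroing the rows and columns of all nodes of degree above $h\hat d$.
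\item Let $b_1,\dots,b_n$ be the rows of $A'\Pi$, where $\Pi$ projects onto $h$ eigenvectors of $A'$ with the largest absolute eigenvalues.
\item Let $R_j$ be the $\lceil n/h\rceil$th smallest of the distances $\norm{b_j-b_l}$, $l\in[n]$. Let $R$ be the $\lceil n-n/h\rceil$th smallest of the $R_j$. Call $j$ a \emph{core} node if $R_j\le R$.
\item Choose greedily a maximal set of core nodes whose rows are pairwise more than $2R$ apart, and call these rows centers. Assign each node $j$ to a nearest center $v(j)$. This gives cells $V_1,\dots,V_K$.
\item For $u\in[K]$ and $j\in[n]$, let $Q_u(j)$ be the average of $A'$ over $V_u\times V_{v(j)}$.
\end{enumerate}

Next the cells are merged. Choosing the merger that fits best could mislabel a small cell. We choose instead the best separated merger among those that fit acceptably. A \emph{test} is a rule that, given the graph, accepts or rejects a label vector.

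\medskip\noindent\textbf{Algorithm 2 (Merging).} The input is the output of Algorithm 1, the number $k$ and a test. Consider the surjections $\psi:[K]\to[k]$ for which the test accepts $(\psi(v(j)))_j$. Choose one that maximizes the margin
\[
\min\{\norm{Q_u-Q_{u'}}:\psi(u)\ne\psi(u')\},
\]
or choose any map $\psi$ if none is accepted. Return $\psi$ and $z^0=(\psi(v(j)))_j$.

\medskip
We use three tests. The \emph{trivial test} accepts everything. The \emph{rank test} accepts a label vector if each of the $k^2$ blocks into which it divides $A'$ has second singular value at most $\hat d/h$. The \emph{moment test} is meant for a known model, and is defined in Section~\ref{sec:merge}.

\paragraph{Refinement: a likelihood test among cells}
Each node is now compared with each cell, using a fit from which that node was left out.

\medskip\noindent\textbf{Algorithm 3 (Refinement).} The input includes a constant $\varepsilon\in[0,1]$. For each $i\in[n]$, do the following.
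\begin{enumerate}
\item Run Algorithm 1 on the graph $A_{-i}$ with node $i$ removed. From its output compute
\[
s_u=\sum_{j\ne i}\Big[A_{ij}\log\big(Q_u(j)+\varepsilon\hat d/n\big)-Q_u(j)\Big],\qquad u\in[K],
\]
with the convention $0\log0=0$.
\item \emph{For labels.} Run Algorithm 2 on this output to get $\psi$ and $z^0_{-i}$, and let $\hat u$ maximize $s_u$. Let $z^0$ be the result of Algorithms 1 and 2 on the whole graph. Set $\hat z(i)$ to the most frequent value of $z^0(j)$ among the nodes $j$ with $z^0_{-i}(j)=\psi(\hat u)$.
\item \emph{For rows, given a radius $r'$.} Order the cells by decreasing $s_u$. Take the longest initial segment for which the vectors $Q_u/\rho$ fit in a ball of radius $r'$. Let $\hat P_i$ be the center of that ball, with $\hat P_{ii}=0$.
\end{enumerate}

Only step 3 uses $\rho$, which sets the unit of distortion. Each cell contains the ball of radius $R$ around its center, and hence at least $n/h$ nodes. So $K\le h=O(\log n)$, and there are at most $k^K=n^{O(1)}$ maps $\psi$. The procedure therefore runs in polynomial time.

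\subsection{Performance Guarantees}

In a PABM, a type is a pair $x=(a,\lambda)$ consisting of a label $\zeta(x)=a$ and a popularity vector $\lambda\in[0,\infty)^k$, and
\begin{equation}\label{eq:pabm}
W\big((a,\lambda),(b,\lambda')\big)=\lambda_b\lambda'_a .
\end{equation}
We write $\alpha_a$ for the probability of label $a$, and $\mu_a$ for the law of $\lambda$ given that label. The laws $\mu_a$ are arbitrary, with compact supports $\Lambda_a$. Each of the $k^2$ blocks of $W$ has rank at most one. We call the PABM \emph{identifiable} if, up to null sets, no other partition of $\Omega$ into $k$ classes of positive measure has this property. The requirement is unavoidable, and it is weak.

\begin{proposition}\label{prop:id}
If a PABM is not identifiable, there is a second PABM with $k$ communities such that no estimator is consistent in both. A PABM is identifiable if $\Prob(\lambda_a\lambda'_b=\lambda_b\lambda'_a)=0$ for all $a\ne b$, where $\lambda\sim\mu_a$ and $\lambda'\sim\mu_b$ are independent.
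\end{proposition}

The last condition holds if the $\mu_a$ have densities. It also holds if every node is strictly most popular in its own community.

\begin{theorem}\label{thm:labels}
Suppose that $I>0$ and that one of the following holds:
\begin{enumerate}[(a)]
\item each $S_a$ is connected, and the trivial test is used;
\item the model is an identifiable PABM, and the rank test is used;
\item Condition U holds, and the moment test is used.
\end{enumerate}
Then for every $J<I$ and every sufficiently small $\varepsilon>0$, Algorithm 3 satisfies $\E\ell(\hat z,z)\le e^{-Jd}$ for all large $n$. If $\inf W>0$, this holds with $\varepsilon=0$ for every $J<I$.
\end{theorem}

\begin{theorem}\label{thm:rows}
Let $0<r'<r$ and $J<I_{r'-}$. For every sufficiently small $\varepsilon>0$, Algorithm 3 with radius $r'$ satisfies $\E\ell_r(\hat P,P)\le e^{-Jd}$ for all large $n$. If $\inf W>0$, this holds with $\varepsilon=0$.
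\end{theorem}

Theorem~\ref{thm:upper}(i) is trivial when $I=0$, and otherwise follows from Theorem~\ref{thm:labels}(c). Theorem~\ref{thm:upper}(ii) follows from Theorem~\ref{thm:rows} with $r'$ close to $r$. In a PABM, $S_a$ is the image of $\Lambda_a$ under a linear map, which makes the exponent explicit.

\begin{corollary}\label{cor:pabm}
Consider any identifiable PABM whose popularities are bounded away from zero, and let
\[
I=\min_{a\ne b}\ \min_{\lambda\in\Lambda_a,\,\lambda'\in\Lambda_b}\ \sup_{0<t<1}\ \sum_{e=1}^k\alpha_e\,\E_{\xi\sim\mu_e}\Big[t\lambda_e\xi_a+(1-t)\lambda'_e\xi_b-(\lambda_e\xi_a)^t(\lambda_e'\xi_b)^{1-t}\Big].
\]
Algorithm 3, with the rank test and $\varepsilon=0$, uses only $A$ and $k$ and attains the optimal risk $\exp(-(I+o(1))d)$. For $d=c\log n$, it recovers all labels with probability tending to one if $cI>1$. No estimator does so if $cI<1$.
\end{corollary}

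\section{Examples}\label{sec:ex}

\paragraph{A PABM without density signal}
Let the coordinates of $\lambda$ be i.i.d.\ and independent of the label, with a bounded atomless law whose support has minimum $\lambda_*>0$. Up to lower order terms, the numbers of neighbors of a node in the $k$ communities then have the same law for every label. Let $\xi$ have the law of one coordinate. At $t=1/2$, the $e$th expectation in Corollary~\ref{cor:pabm} is
\[
\tfrac12(\lambda_e+\lambda'_e)\E\xi-\sqrt{\lambda_e\lambda'_e}\,(\E\sqrt\xi)^2\ \ge\ \lambda_*\operatorname{Var}(\sqrt\xi).
\]
Equality holds when all coordinates of $\lambda$ and $\lambda'$ equal $\lambda_*$. In that case $t=1/2$ is optimal, by symmetry and concavity. Hence $I=\lambda_*\operatorname{Var}(\sqrt\xi)$, whatever the number and the sizes of the communities.

\paragraph{Degree corrections}
Let $W((a,\theta),(b,\theta'))=\theta\theta'B_{ab}$, with $\theta$ independent of the label and supported on a compact set $\Theta\subset(0,\infty)$. Then
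\[
I=\E[\theta]\,\min_{a\ne b}\ \min_{\theta',\theta''\in\Theta}\CH(\theta'B_a,\theta''B_b),
\]
where the rows of $B$ are functions on $[k]$ with weights $\alpha_e$. Suppose that the communities are equally likely, that $\E\theta=1$, and that $B$ has diagonal entries $p$ and off-diagonal entries $q$. The argument of the previous example gives $I=(\min\Theta)(\sqrt p-\sqrt q)^2/k$, in agreement with \cite{GMZZ}.

Now let $k=2$, $\Theta=[1,2]$, $B_1=(1,2)$ and $B_2=(2,4+s)$ with $s>0$ small. Taking $\theta'=2$ and $\theta''=1$ shows that $I=O(s^2)$. If the value of $\theta$ at the node under test were revealed, only pairs with $\theta'=\theta''$ would count, and the exponent would stay bounded away from zero as $s\to0$. Bounds computed with known node parameters are therefore not attainable in general.

\paragraph{Hidden geometry}
Give each node one of two equally likely labels, and an independent uniform position on $\mathbb R/\mathbb Z$. Let $W$ equal $F_{\rm in}$ or $F_{\rm out}$ of the difference of the positions, according as the labels agree or not. Both functions are even and bounded. Each $S_a$ is a continuous image of the circle, so Theorem~\ref{thm:labels}(a) applies. A reflection combined with a swap of labels exchanges any row in $S_1$ with any row in $S_2$. Hence $t=1/2$ is optimal, and
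\[
I=\frac12\min_s\int_0^1\Big(\sqrt{F_{\rm in}(y)}-\sqrt{F_{\rm out}(y-s)}\Big)^2dy .
\]

\paragraph{Distortion in an SBM}
Take $k$ equally likely communities, with $W=p$ within and $W=q<p$ between them. Any $m$ distinct rows have radius $(p-q)\sqrt{(m-1)/(mk)}$ and divergence
\[
\big(p+(m-1)q-mp^{1/m}q^{1-1/m}\big)/k .
\]
The exponent $I_r$ is this divergence for the smallest $m$ whose radius exceeds $r$. So sets of every size up to $k$ are needed in the definition of $I_r$.

\section{Proofs}\label{sec:proofs}

\subsection{A Testing Problem for One Node}

Let $N/n\to1$, and let $X,Y_1,\dots,Y_N$ be i.i.d.\ from $\mu$. Suppose that we observe $Y=(Y_j)$ and conditionally independent edges $a_j\sim\Bern(\rho W(X,Y_j))$. Let $p(Y)$ be the least possible probability, given $Y$, of misclassifying $\zeta(X)$. Let $p_r(Y)$ be the least possible probability, given $Y$, of missing the vector $(W(X,Y_j))_j$ by more than $r$.

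\begin{lemma}\label{lem:one}
If $J>I$, then $\Prob(p(Y)\ge e^{-Jd})\to1$. If $J>I_r$, then $\Prob(p_r(Y)\ge e^{-Jd})\to1$.
\end{lemma}

\begin{proof}
Fix $J'$ strictly between the exponent and $J$. For labels, take $m=2$, and take $f_1\in S_a$ and $f_2\in S_b$ with $a\ne b$ and $\CH(f_1,f_2)<J'$. For rows, take $f_1,\dots,f_m\in S$ with radius above $r$ and divergence below $J'$. Let $E_l=\{x:\norm{w_x-f_l}<\delta\}$. In the case of labels, intersect $E_1$ with $\{\zeta=a\}$ and $E_2$ with $\{\zeta=b\}$. These sets have positive measure.

By Lemma~\ref{lem:CH}(i), we can fix $\delta$ so small that $\CH(w_{x_1},\dots,w_{x_m})<J'$ for every $x\in E_1\times\dots\times E_m$. In the case of rows we also arrange that $\rad(w_{x_1},\dots,w_{x_m})>r$.

Call $(x,Y)$ \emph{conflicting} if no decision is correct for all of $x_1,\dots,x_m$. For labels this always holds. For rows it holds with probability tending to one for each $x$, by the law of large numbers and formula \eqref{eq:rad} in Appendix~\ref{app:CH}. Let $\Prob_l$ be the law of the edges given $Y$ and $X=x_l$, and let $\E_x$ average over independent $x_l\sim\mu(\cdot\mid E_l)$. The error probability of any rule, given $Y$, is at least
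\begin{equation}\label{eq:aff}
\frac{\min_l\mu(E_l)}m\ \E_x\Big[\mathbf 1\{(x,Y)\text{ conflicting}\}\sum_{a\in\{0,1\}^N}\min_l\Prob_l(a)\Big].
\end{equation}

Fix $x$. By Lemma~\ref{lem:CH}(ii), there are positive weights $t$ such that $g=\prod_lw_{x_l}^{t_l}$ satisfies $\KL(g,w_{x_l})<J'$ for all $l$. Let $\mathbb Q$ be the law under which $Y$ is unchanged and $a_j\sim\Bern(\rho g(Y_j))$. Under $\mathbb Q$, the variable $L_l=\log(\mathbb Q(a\mid Y)/\Prob_l(a))$ is a sum of $N$ i.i.d.\ terms. Each has mean $\rho\KL(g,w_{x_l})+O(\rho^2)$. Each has second moment $O(\rho)$, because $g\log^2(g/w_{x_l})$ is bounded. Chebyshev's inequality gives $\mathbb Q(\max_lL_l\le J'd)\to1$. So, with probability tending to one over $Y$,
\[
\sum_a\min_l\Prob_l(a)\ \ge\ e^{-J'd}\,\mathbb Q\big(\max_lL_l\le J'd\mid Y\big)\ \ge\ \tfrac12e^{-J'd}.
\]
By dominated convergence, this bound and the conflict hold together with probability tending to one over $(x,Y)$. By Markov's inequality, with probability tending to one over $Y$, they hold for at least half of all $x$. Then \eqref{eq:aff} is at least a constant times $e^{-J'd}$, which exceeds $e^{-Jd}$ for large $n$.
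\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Step 1: expected loss}
Let $\alpha=\min_a\mu(\zeta=a)$, and let $\hat z$ be any estimator. For each $i$, let $\pi_i$ be a permutation that best aligns $\hat z$ with $z$ on $[n]\setminus\{i\}$. Then $\pi_i^{-1}(\hat z(i))$ is a guess of $z(i)$ based on $A$ and $(X_j)_{j\ne i}$. Given these types, $A_{-i}$ is independent of $X_i$ and of the edges at $i$. By Lemma~\ref{lem:one}, the guess errs with probability at least $e^{-J'd}/2$, for any fixed $J'\in(I,J)$ and large $n$.

Suppose that every community has at least $\alpha n/2$ nodes and that $\ell(\hat z,z)\le\alpha/8$. Then every permutation other than the optimal one makes at least $3\alpha n/8$ errors, so all the $\pi_i$ equal the optimal one. Averaging over $i$ and using Markov's inequality, we get
\[
\tfrac12e^{-J'd}\le(1+8/\alpha)\,\E\ell(\hat z,z)+e^{-\Omega(n)} .
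\]
Since $d=o(n)$, this proves the bound for $\ell$.

For $\ell_r$, right continuity gives $r_1>r$ with $I_{r_1}<J$. For large $n$, an estimate within $r$ of $P_i$ remains within $r_1$ of it after $o(n)$ coordinates are deleted. So Lemma~\ref{lem:one}, with $r_1$ and some $J'\in(I_{r_1},J)$, bounds the error probability of each row.

\paragraph{Step 2: exact recovery}
Let $d=c\log n$ with $cI<1$. Choose $J>I$ and $\gamma$ with $cJ<\gamma<1$, and let $T=[\lfloor n^\gamma\rfloor]$. Generate the edges inside $T$ in two steps. First draw an Erd\H os--R\'enyi graph $H$ on $T$ with edge probability $M\rho$, independently of the types. Then keep each edge $ij$ of $H$ with probability $P_{ij}/M$. Let $T'$ be the set of isolated nodes of $H$. Since $|T|\rho\to0$, we have $|T'|\ge n^\gamma/2$ with probability tending to one.

Reveal $H$, the types outside $T'$, and the edges that do not touch $T'$. Conditionally, the pairs $(X_i,(A_{ij})_{j\notin T})$, $i\in T'$, are independent copies of the experiment in Lemma~\ref{lem:one}, with $Y=(X_j)_{j\notin T}$. The posterior of their types is a product. Hence the chance of guessing all their labels up to a permutation is at most $k!\,(1-p(Y))^{|T'|}$. This tends to zero in probability, since $p(Y)\ge n^{-cJ}$ with probability tending to one. For rows, delete the coordinates in $T$ and use $p_{r_1}(Y)$ in the same way.

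\paragraph{Step 3: failure of Condition U}
If $\zeta'$ violates Condition U, put $z'=(\zeta'(X_i))_i$. Then $(A,z)$ and $(A,z')$ have the same law. The triangle inequality for $\ell$ gives
\[
2\,\E\ell(\hat z,z)\ge\E\ell(z',z)\to\min_\pi\mu(\zeta'\ne\pi\circ\zeta)>0 .
\]
This completes the proof. \qed

\subsection{Analysis of the Cells}

An event holds \emph{with overwhelming probability} (w.o.p.) if, for every fixed $L$, it fails with probability at most $e^{-Ld}$ for large $n$. A failure probability of $e^{-\Omega(n)}$ qualifies. A random quantity is $o(1)$ w.o.p.\ if, for each fixed $\delta>0$, its absolute value is at most $\delta$ w.o.p. By a diagonal argument, it is then bounded w.o.p.\ by a deterministic sequence that tends to zero. From here on, all $o(1)$ terms are uniform over nodes and cells.

The next lemma is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:conc}
Fix $\delta>0$ and an integer $m$. There is $\kappa=\kappa(\delta)>0$ such that the following hold w.o.p.
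\begin{enumerate}[(i)]
\item $\norm{P_j-P_l}=\norm{w_{X_j}-w_{X_l}}+o(1)$ for all $j,l$.
\item For every $f\in S$, at least $\kappa n$ nodes satisfy $\norm{w_{X_j}-f}\le\delta$. Every community has at least $\kappa n$ nodes.
\item $\CH(P_{j_1},\dots,P_{j_m})\ge\CH(w_{X_{j_1}},\dots,w_{X_{j_m}})-o(1)$ for all $j_1,\dots,j_m$.
\item $\hat d/d=\bar w+o(1)$, so that $h=\log d+O(1)$. Moreover, $\opnorm{A'/\rho-P}\le n/h^2$.
\end{enumerate}
\end{lemma}

Compactness lets us pass from a bound in operator norm to a bound on every row. On the events of the lemma, any orthogonal projection $\Gamma$, even one that depends on the data, satisfies
\begin{equation}\label{eq:unif}
\opnorm{P\Gamma}=o(n)\quad\Longrightarrow\quad\max_j\norm{P_j\Gamma}=o(1).
\end{equation}
Indeed, by (i) and (ii), at least $\kappa n$ rows of $P$ lie within $2\delta$ of $P_j$. Their average $\bar P$ satisfies $\norm{\bar P\Gamma}\le\opnorm{P\Gamma}/(n\sqrt\kappa)$. So $\norm{P_j\Gamma}\le2\delta+o(1)$, and $\delta$ is arbitrary.

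\begin{lemma}\label{lem:cells}
Let $q_u=Q_u/\rho$. W.o.p., there are nodes $j_u\in V_u$ such that, with $f_u=w_{X_{j_u}}\in S$, the following hold.
\begin{enumerate}[(i)]
\item All but at most $nh^{-5/2}$ nodes satisfy $\norm{w_{X_j}-f_{v(j)}}=o(1)$.
\item Every $f\in S$ is within $o(1)$ of some $f_u$.
\item For every $u$, $\norm{q_u-P_{j_u}}=o(1)$, and all entries of $q_u$ lie in $[\inf W-1/h,\,M+1/h]$.
\end{enumerate}
In particular, $\norm{q_u-q_{u'}}=\norm{f_u-f_{u'}}+o(1)$ for all $u,u'$.
\end{lemma}

\begin{proof}
Put $B=A'/\rho$. The cells do not change when the $b_j$ are rescaled, so we take $b_j=B_j\Pi$.

\emph{Step 1: most rows are accurate.} By Weyl's inequality and Lemma~\ref{lem:conc}(iv),
\[
\opnorm{P(\Id-\Pi)}\le\sigma_{h+1}(B)+\frac n{h^2}\le\sigma_{h+1}(P)+\frac{2n}{h^2}\le\frac{Mn}{\sqrt h}+\frac{2n}{h^2}=o(n).
\]
So \eqref{eq:unif} gives $\max_j\norm{P_j-P_j\Pi}=o(1)$. Since $\Pi$ has rank $h$,
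\[
\sum_j\norm{b_j-P_j\Pi}^2=\frac1n\fnorm{(B-P)\Pi}^2\le\frac n{h^3}.
\]
Call $j$ \emph{good} if $\norm{b_j-P_j\Pi}\le h^{-1/4}$. At most $nh^{-5/2}$ nodes are not good, and every good node has $\norm{b_j-P_j}=o(1)$.

\emph{Step 2: every cell is nearly homogeneous.} Fix $\delta>0$ and a good node $j$. By Lemma~\ref{lem:conc}, at least $(\kappa-h^{-5/2})n$ good nodes $l$ satisfy $\norm{b_l-b_j}\le\delta+o(1)$. For large $n$ their number exceeds $\lceil n/h\rceil$. Hence $R_j=o(1)$ for all good $j$. At least $n-n/h$ nodes are good, so $R=o(1)$.

At most $n/h$ nodes lie outside the core, so one of the nodes $l$ above is a core node. By maximality, its row is within $2R$ of a center. Thus the row of every good node is within $o(1)$ of its own center. Each cell has at least $n/h$ nodes, so all but a fraction $h^{-3/2}$ of its nodes are good. Choose a good node $j_u$ in each cell. Then
\begin{equation}\label{eq:pure}
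\norm{P_j-P_{j_u}}=o(1)\qquad\text{for all good }j\in V_u .
\end{equation}
With Lemma~\ref{lem:conc}(i), this proves (i). Claim (ii) follows from (i) and Lemma~\ref{lem:conc}(ii).

\emph{Step 3: block averages.} Let $\Gamma$ project onto the vectors that are constant on each cell. By \eqref{eq:pure} and the boundedness of $P$,
\[
\fnorm{(\Id-\Gamma)P}^2\le n\sum_j\norm{P_j-P_{j_{v(j)}}}^2=o(n^2).
\]
Since $P$ is symmetric, \eqref{eq:unif} gives $\max_j\norm{P_j-P_j\Gamma}=o(1)$. Let $\bar P^u$ be the average of the rows $P_j$ over $j\in V_u$. By Step 2, $\norm{\bar P^u-P_{j_u}}=o(1)$, and so $\norm{\bar P^u\Gamma-P_{j_u}}=o(1)$.

The entries of $\bar P^u\Gamma$ are the averages of $P$ over the blocks $V_u\times V_{u'}$, and they lie in $[\inf W,M]$. The entries of $q_u$ are the same averages of $B$. The two differ by at most $\opnorm{B-P}/\sqrt{|V_u||V_{u'}|}\le1/h$. This proves (iii).
\end{proof}

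\subsection{Analysis of the Merging Step}\label{sec:merge}

Assume that $I>0$, and let $\Delta>0$ be the least distance between two of the sets $S_a$. Declare two points of $S$ equivalent if a finite chain in $S$, with steps shorter than $\Delta/2$, joins them. Call the equivalence classes \emph{pieces}. Distinct pieces are at least $\Delta/2$ apart. Hence there are finitely many, and each has positive probability. Each piece lies in a single $S_a$.

Every surjection $\varphi$ from the pieces to $[k]$ defines, almost everywhere, a labeling $x\mapsto\varphi(\text{piece of }w_x)$. Let $\mathcal Z$ be the finite set of those labelings that are not of the form $\pi\circ\zeta$. Say that a label vector is \emph{close} to a labeling $\zeta'$ if it differs from $(\zeta'(X_j))_j$ in at most $nh^{-5/2}$ places. Call a test \emph{valid} if, w.o.p., it accepts all vectors close to $\zeta$ and rejects all vectors close to a member of $\mathcal Z$.

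\begin{lemma}\label{lem:merge}
If the test is valid, then w.o.p.\ there is a permutation $\pi$ such that Algorithm 2 returns $\psi(u)=\pi(a)$ whenever $f_u\in S_a$. Moreover, $z^0$ is close to $\pi\circ\zeta$.
\end{lemma}

\begin{proof}
We measure margins with the $q_u$ in place of the $Q_u$. Define $\psi^*(u)=a$ when $f_u\in S_a$. By Lemma~\ref{lem:cells}, $\psi^*$ is onto, its margin is at least $\Delta-o(1)$, and its label vector is close to $\zeta$. It is therefore accepted. So the chosen map $\psi$ is accepted and has margin at least $\Delta-o(1)$.

Suppose that $f_u$ and $f_{u'}$ lie in the same piece. Take a chain between them, and replace each interior point by a nearby $f_{u''}$, using Lemma~\ref{lem:cells}(ii). Consecutive cells then have vectors $q$ within $\Delta/2+o(1)$ of each other, which is less than the margin. Hence $\psi(u)=\psi(u')$.

Every piece contains some $f_u$, so $\psi$ induces a surjection from the pieces to $[k]$. By Lemma~\ref{lem:cells}(i), $z^0$ is close to the resulting labeling. Since $z^0$ was accepted, this labeling is not in $\mathcal Z$.
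\end{proof}

We now define the moment test. For a loopless multigraph $G$ on $[m]$ and a vector $a\in[k]^m$, put
\[
\tau_{G,a}(\zeta')=\E\Big[\prod_{jl\in G}W(X_j,X_l)\prod_{j\le m}\mathbf 1\{\zeta'(X_j)=a_j\}\Big].
\]
These moments determine the law of the bounded array in Condition U. So, under that condition, for each $\zeta'\in\mathcal Z$ we can fix $(G,a)$ with $\tau_{G,a}(\zeta')\ne\tau_{G,a}(\zeta)$. For a label vector $z'$, let $\hat\tau_{G,a}(z')$ be the same moment computed on $[n]$, with the uniform measure, the kernel $(j,l)\mapsto q_{v(j)}(l)$ and the labels $z'$. The moment test accepts $z'$ if, for each $\zeta'\in\mathcal Z$ and its pair $(G,a)$,
\[
|\hat\tau_{G,a}(z')-\tau_{G,a}(\zeta)|<\tfrac12|\tau_{G,a}(\zeta')-\tau_{G,a}(\zeta)| .
\]
It involves finitely many fixed multigraphs, so it runs in polynomial time.

\begin{lemma}\label{lem:valid}
In each of the three cases of Theorem~\ref{thm:labels}, the test is valid.
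\end{lemma}

\begin{proof}
(a) The pieces are the sets $S_a$, so $\mathcal Z$ is empty.

(b) Let $z'$ be close to $\zeta'\in\mathcal Z\cup\{\zeta\}$. Let $B^{ab}$ be the $(a,b)$ block of $A'/\rho$ under $z'$, and let $C=P^{ab}$ be the $(a,b)$ block of $P$ under $\zeta'$. Pad both with zeros to size $n\times n$. Changing $nh^{-5/2}$ rows, or columns, of a block of $P$ costs at most $Mnh^{-5/4}$ in Frobenius norm. Hence
\[
\opnorm{B^{ab}-P^{ab}}\le n/h^2+2Mnh^{-5/4}=o(n/h).
\]
On this scale the threshold of the test is $\hat d/(\rho h)=(\bar w+o(1))n/h$. If $\zeta'=\zeta$, every $P^{ab}$ has rank at most one, so $z'$ is accepted.

If $\zeta'\in\mathcal Z$, then by identifiability some block $(a,b)$ of $W$ under $\zeta'$ has rank at least two. Its $2\times2$ minors do not vanish almost everywhere. By the Cauchy--Binet formula and the bounded differences inequality, there is $c_0>0$ such that w.o.p.
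\[
\sum_{l<l'}\sigma_l(C)^2\sigma_{l'}(C)^2=\sum_{i<i',\,j<j'}(C_{ij}C_{i'j'}-C_{ij'}C_{i'j})^2\ge c_0n^4 .
\]
Since $\operatorname{rank}C\le\operatorname{rank}P\le k^2$, the left side is at most $M^2n^2k^2\sigma_2(C)^2$. So $\sigma_2(C)=\Omega(n)$, and $z'$ is rejected.

(c) By Lemmas~\ref{lem:conc} and~\ref{lem:cells}, the matrix $(q_{v(j)}(l))_{j,l}$ is bounded and differs from $P$ by $o(n)$ in Frobenius norm. If $z'$ is close to $\zeta'$, replacing this matrix by $P$, and $z'$ by $(\zeta'(X_j))_j$, changes $\hat\tau_{G,a}(z')$ by $o(1)$. By the bounded differences inequality, the result is $\tau_{G,a}(\zeta')+o(1)$ w.o.p. Validity follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:labels} and~\ref{thm:rows}}

Fix a node $i$. The graph $A_{-i}$ follows the same model on $n-1$ nodes. We condition on all types and on $A_{-i}$. We work on the w.o.p.\ event on which Lemmas~\ref{lem:conc} and~\ref{lem:cells} hold for $A_{-i}$, and Lemma~\ref{lem:conc}(i) holds for the full sample. The edges $A_{ij}$ remain independent with means $\rho p_j$, where $p=(P_{ij})_{j\ne i}$.

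By Lemma~\ref{lem:cells}(ii), some cell $u_0$ has $\norm{f_{u_0}-w_{X_i}}=o(1)$. Consequently $\norm{p-q_{u_0}}=o(1)$.

\paragraph{Step 1: a Chernoff bound}
Fix $m$. We claim that every nonempty set $U$ of at most $m$ cells satisfies
\begin{equation}\label{eq:chernoff}
\Prob\big(s_u\ge s_{u_0}\text{ for all }u\in U\big)\le\exp\Big(-d\big[\CH(f_u:u\in U)-\chi(\varepsilon)-o(1)\big]\Big).
\end{equation}
Here $\chi$ depends only on $m$ and $M$, and $\chi(\varepsilon)\to\chi(0)=0$ as $\varepsilon\to0$.

Put $\eta=\varepsilon\hat d/d\le2M\varepsilon$ and $g_u=q_u+\eta$. The entries of the $g_u$ are bounded above. They are also bounded away from zero, because either $\varepsilon>0$ or $\inf W>0$. We have
\[
s_u-s_{u_0}=\sum_{j\ne i}\Big[A_{ij}\log\frac{g_u(j)}{g_{u_0}(j)}-\rho\big(g_u(j)-g_{u_0}(j)\big)\Big].
\]
Let $t$ be positive weights on $U$ that sum to one, and put $\tilde g=\prod_{u\in U}g_u^{t_u}$. By Markov's inequality and $1+x\le e^x$, the probability in \eqref{eq:chernoff} is at most
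\[
\E\exp\Big(\sum_{u\in U}t_u(s_u-s_{u_0})\Big)\le\exp\Big(\rho\sum_{j\ne i}\Phi(j)\Big),
\]
where, coordinatewise,
\[
\Phi=p\Big(\frac{\tilde g}{g_{u_0}}-1\Big)-\sum_ut_ug_u+g_{u_0}
=-\Big(\sum_ut_ug_u-\tilde g\Big)+(p-q_{u_0}-\eta)\Big(\frac{\tilde g}{g_{u_0}}-1\Big).
\]
The ratio $\tilde g/g_{u_0}$ is nonnegative and bounded. So the last term has average at most $\eta+o(1)$, uniformly in $t$. Optimizing over $t$ gives the exponent $\CH(g_u:u\in U)-\eta-o(1)$. Finally, $\norm{g_u-P_{j_u}}\le\eta+o(1)$. Lemma~\ref{lem:CH}(i) and Lemma~\ref{lem:conc}(iii) now give \eqref{eq:chernoff}.

\paragraph{Step 2: labels}
By Lemmas~\ref{lem:merge} and~\ref{lem:valid}, w.o.p.\ the conclusion of Lemma~\ref{lem:merge} holds for $A_{-i}$, with a permutation $\pi_i$. Add this to the event on which we condition. Since $f_{u_0}\in S_{z(i)}$, we have $\psi(u_0)=\pi_i(z(i))$.

If $\psi(\hat u)\ne\pi_i(z(i))$, then some cell $u$ with $f_u\notin S_{z(i)}$ has $s_u\ge s_{u_0}$. For such a cell, $\CH(f_u,f_{u_0})\ge I$. Apply \eqref{eq:chernoff} with $U=\{u,u_0\}$ and sum over at most $h=e^{o(d)}$ cells. The probability of this error is at most $\exp(-d[I-\chi(\varepsilon)-o(1)])$.

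The conclusion of Lemma~\ref{lem:merge} also holds w.o.p.\ for the whole graph, with a permutation $\pi$ that does not depend on $i$. Then $z^0$ and $z^0_{-i}$ agree with $\pi\circ z$ and $\pi_i\circ z$ outside $o(n)$ nodes, while each community has $\Omega(n)$ nodes. So $\psi(\hat u)=\pi_i(z(i))$ implies $\hat z(i)=\pi(z(i))$. Adding the probabilities of the exceptional events and averaging over $i$, we obtain
\[
\E\ell(\hat z,z)\le\exp\big(-d[I-\chi(\varepsilon)-o(1)]\big).
\]
This proves Theorem~\ref{thm:labels}.

\paragraph{Step 3: rows}
If $u_0$ belongs to the segment chosen by Algorithm 3, then $\norm{\hat P_i-P_i}\le r'+o(1)<r$. Otherwise, let $U_1$ consist of that segment and the next cell. Every $u\in U_1$ has $s_u\ge s_{u_0}$, and $\rad(q_u:u\in U_1)>r'$. By \eqref{eq:rad} and Lemma~\ref{lem:cells}, $\rad(f_u:u\in U_1)\ge r'-o(1)$.

Choose $r''<r'$ with $I_{r''}>J$, and put $\delta=(r'-r'')/2$. Let $U\subset U_1$ index a maximal $\delta$-separated subset of these $f_u$. By compactness, $|U|\le m$ for some $m$ that depends only on $S$ and $\delta$. Passing from $U_1$ to $U$ reduces the radius by at most $\delta$. So $\rad(f_u:u\in U)>r''$, and hence $\CH(f_u:u\in U)\ge I_{r''}>J$.

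Now apply \eqref{eq:chernoff} to all sets $U$ with these two properties. There are at most $2^h=e^{o(d)}$ of them. For small enough $\varepsilon$, the row of node $i$ is therefore missed with probability at most $e^{-Jd}$ for large $n$. This proves Theorem~\ref{thm:rows}. \qed

\appendix

\section{Properties of the Divergence and the Radius}\label{app:CH}

In a Hilbert space, the minimax theorem gives
\begin{equation}\label{eq:rad}
\rad(f_1,\dots,f_m)^2=\max_t\min_g\sum_lt_l\norm{f_l-g}^2=\max_t\frac12\sum_{l,l'}t_lt_{l'}\norm{f_l-f_{l'}}^2,
\end{equation}
where $t$ ranges over the closed simplex. So the radius depends only on the pairwise distances, and does so continuously, uniformly in $m$.

Write $\KL(g,f)=\int(g\log(g/f)-g+f)$, where the first term is zero wherever $g=0$.

\begin{lemma}\label{lem:CH}
Consider $m$-tuples of functions with values in $[0,M]$ on a probability space.
\begin{enumerate}[(i)]
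\item $\CH$ is uniformly continuous in $L^2$, with a modulus that depends only on $m$ and $M$.
\item For every $\delta>0$ there are positive weights $t$, summing to one, such that $g=\prod_lf_l^{t_l}$ satisfies $\max_l\KL(g,f_l)\le\CH(f_1,\dots,f_m)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the open simplex, $D_t$ is concave in $t$ and lies in $[0,M]$. Replacing each $t_l$ by $(1-\delta)t_l+\delta/m$ therefore lowers $D_t$ by at most $\delta M$. When all weights are at least $\delta/m$, the integrand of $D_t$ is H\"older continuous on $[0,M]^m$, with exponent $\delta/m$ and a constant that depends only on $m$ and $M$. By Jensen's inequality, for every $\delta\in(0,1)$,
\[
|\CH(f_1,\dots,f_m)-\CH(f_1',\dots,f'_m)|\le\delta M+C_{m,M}\max_l\norm{f_l-f_l'}^{\delta/m}.
\]

(ii) The function $D_t+(\delta/m)\sum_l\log t_l$ attains its maximum at an interior point $t$ of the simplex. Near that point $g\log f_l$ is bounded, so we may differentiate under the integral to get $\partial_lD_t=\int(f_l-g\log f_l)$. Direct substitution gives
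\[
\KL(g,f_l)=D_t+\partial_lD_t-\sum_{l'}t_{l'}\partial_{l'}D_t .
\]
At the maximum, $\partial_lD_t+\delta/(mt_l)$ does not depend on $l$. Hence $\KL(g,f_l)=D_t-\delta/(mt_l)+\delta$, which is at most $\CH(f_1,\dots,f_m)+\delta$.
\end{proof}

\section{Proofs of Auxiliary Results}\label{app:aux}

We use two published bounds for a graph on $n$ nodes with independent edges. Let $d_*=n\max_{i,j}\E A_{ij}$, and let $C$ denote an absolute constant.
\begin{itemize}
\item (Le, Levina and Vershynin \cite{LLV}.) For any $L\ge1$, the following holds with probability at least $1-n^{-L}$. Delete the edges at any set of at most $10n/d_*$ nodes. If the resulting graph has adjacency matrix $A'$ and maximum degree $d'$, then $\opnorm{A'-\E A}\le CL^{3/2}(\sqrt{d_*}+\sqrt{d'})$.
\item (Bandeira and van Handel \cite{BvH}.) For all $s>0$, $\Prob(\opnorm{A-\E A}\ge C\sqrt{d_*}+s)\le ne^{-s^2/C}$.
\end{itemize}

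\begin{proof}[Proof of Lemma~\ref{lem:conc}]
(i) and (iii). Condition on the types of the nodes involved. Apart from boundedly many coordinates, $\norm{P_j-P_l}^2$ is an average of bounded i.i.d.\ variables with mean $\norm{w_{X_j}-w_{X_l}}^2$. The same holds for $D_t$, with weights $t$ that are nearly optimal for the functions $w_{X_{j_1}},\dots,w_{X_{j_m}}$. Apply Hoeffding's inequality and a union bound over polynomially many tuples.

(ii) Cover $S$ by finitely many open balls of radius $\delta/2$ with centers in $S$. Each has positive probability, because $S$ is the support. Apply Hoeffding's inequality to each ball and to each community.

(iv) The claim about $\hat d$ follows from the bounded differences inequality for $\sum_{j\neq l}P_{jl}$ and the Chernoff bound for the number of edges. Hence, w.o.p., the trimming level $h\hat d$ lies between $T=\bar w(d\log d)/2$ and $4T$. Now condition on the types. Then $d_*\le Md$ and $\opnorm{\E A-\rho P}\le M\rho$. It suffices to show that $\opnorm{A'-\E A}\le2d^{2/3}$ w.o.p. By passing to subsequences, we may assume that $d=O(\log n)$ or that $d/\log n\to\infty$.

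In the first case, let $s=\lceil n/(Md)\rceil$. If $s$ nodes have degree above $T$, then they touch at least $sT/2$ edges. A fixed set of $s$ nodes touches at most $sMd$ edges in expectation. By the Chernoff bound and a union bound, this event has probability at most $2^ne^{-sT/2}\le e^{-n}$ for large $n$. So, w.o.p., fewer than $n/(Md)$ nodes are trimmed. For every fixed $L$, the first bound above now gives $\opnorm{A'-\E A}=O(\sqrt{d\log d})$ outside a further event of probability $n^{-L}$. This suffices because $d=O(\log n)$.

In the second case, some degree exceeds $T$ with probability at most $ne^{-T}$. So $A'=A$ w.o.p., and we apply the second bound with $s=d^{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
Let $\zeta'$ have $k$ classes of positive measure, and suppose that all its blocks have rank at most one. Let $s_{ab}$ be the integral of $W$ over block $(a,b)$. For $x$ with $\zeta'(x)=a$, put
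\[
\tilde\lambda_b(x)=s_{ab}^{-1/2}\int_{\{\zeta'=b\}}W(x,y)\,d\mu(y),
\]
with $\tilde\lambda_b(x)=0$ if $s_{ab}=0$. A nonnegative kernel of rank one is the product of its marginals divided by its integral. So \eqref{eq:pabm} holds almost everywhere with the labels $\zeta'$ and the bounded popularities $\tilde\lambda$. This is a PABM that generates the same graph. If $\zeta'$ is not a permutation of $\zeta$, the two label vectors stay a constant distance apart in $\ell$, and no estimator is consistent for both.

For the second claim, suppose that a class $e$ of $\zeta'$ meets two communities $a\ne b$ in sets $E_a$ and $E_b$ of positive measure. On this class, $W(x,y)=\tilde\lambda_e(x)\tilde\lambda_e(y)$ almost everywhere. Comparison with \eqref{eq:pabm} on $E_a^2$ and $E_b^2$ gives $\tilde\lambda_e=\lambda_a$ on $E_a$ and $\tilde\lambda_e=\lambda_b$ on $E_b$. Comparison on $E_a\times E_b$ then gives $\lambda_a(x)\lambda_b(y)=\lambda_b(x)\lambda_a(y)$ on a set of positive measure, contrary to the hypothesis. So each of the $k$ classes of $\zeta'$ lies within one community, and $\zeta'$ is a permutation of $\zeta$.
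\end{proof}

\end{document}
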